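\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,dsfont,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Rm}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diverg}{div}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\slashed{D}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cB}{\mathcal{B}}
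\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Existence of critical points]{Existence of critical points for the nonlinear\\ sigma model with gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth solutions of the two-dimensional nonlinear sigma model with gravitino on closed surfaces. They are critical in all four fields, so both the supercurrent and the energy-momentum tensor vanish. Their vector spinor has no zeros, and their gravitino is not an infinitesimal supersymmetry. For a generic metric on a closed target of dimension three or at least five, every simple closed oriented minimal surface of genus at least two, stable or not, is a limit of such solutions defined on its finite covers. In particular, every closed orientable three-manifold with a generic metric carries infinitely many of them.
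\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet energy of a map from a surface can be varied with respect to both the map and the domain metric. Its critical points are then the minimal surfaces, which are the classical solutions of bosonic string theory. The supersymmetric action of \cite{BDH,DZ} gives each of these two fields a partner, the vector spinor and the gravitino. Jost, Ke{\ss}ler, Tolksdorf, Wu and Zhu \cite{JKTWZ1} formulated this action with commuting variables, so that it could be studied by the calculus of variations. Much is now known about its solutions. There are regularity theorems \cite{JKTWZ1,JWZ2} and conservation laws \cite{JKTWZ2}, and when the gravitino is critical there are removable singularity theorems and energy identities \cite{JWZ}. These results take the solutions as given. Apart from elementary examples, in which the spinor points along a closed geodesic or a flat factor of the target, we know of no earlier construction of solutions with nonzero critical gravitino on a closed surface. In this paper we show that minimal surfaces generically give rise to such solutions.

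We use the conventions of \cite{JKTWZ1,JWZ}. Let $(M,g)$ be a closed connected oriented surface with a spin structure, and let $S$ be its spinor bundle, of real rank four, with a real inner product. Clifford multiplication is written as a dot. It is skew-symmetric, and $X\cdot X\cdot=-|X|^2$. We write $(e_1,e_2)$ for a local oriented orthonormal frame and sum over repeated indices. A gravitino is a section $\chi=\chi^\al\otimes e_\al$ of $S\otimes TM$, and
\[
 Q\chi=-\tfrac12\, e_\be\cdot e_\al\cdot\chi^\be\otimes e_\al
\]
is its orthogonal projection to the kernel of Clifford contraction. A vector spinor along $\phi\colon M\to(N,h)$ is a section $\psi$ of $S\otimes\phi^*TN$. If $\psi=s_A\otimes\psi_A$ in an orthonormal frame $(s_A)$ of $S$, then
\[
 SR(\psi)=s_A\otimes R^N(\psi_A,\psi_B)\psi_B,\qquad \Rm(\psi)=\langle SR(\psi),\psi\rangle,
\]
so that $\Rm(\psi)\ge0$ for a round sphere. The action is
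\begin{equation}\label{action}
 \A(\phi,\psi;g,\chi)=\int_M|\dd\phi|^2+\langle\psi,\D\psi\rangle-4\langle(\mathds 1\otimes\phi_*)Q\chi,\psi\rangle-|Q\chi|^2|\psi|^2-\tfrac16\Rm(\psi).
\end{equation}
Its Euler--Lagrange equations in $\phi$, $\psi$ and $\chi$ are
\begin{equation}\label{EL}
\begin{split}
 \tau(\phi)&=\tfrac12\Rm(\psi,e_\al\cdot\psi)\phi_*e_\al-\tfrac1{12}S\na R(\psi)+2\diverg\langle Q\chi,\psi\rangle,\\
 \D\psi&=|Q\chi|^2\psi+\tfrac13SR(\psi)+2(\mathds 1\otimes\phi_*)Q\chi,\\
 |\psi|^2Q\chi&=-2Q\big(\langle\psi,\phi_*e_\al\rangle\otimes e_\al\big).
\end{split}
\end{equation}
The two curvature terms in the first line are defined in \cite{JWZ}; neither contains derivatives of $\psi$. The third line says that the gravitino is critical, that is, that the supercurrent vanishes. We call a smooth solution of \eqref{EL} \emph{fully critical} if it is also critical with respect to $g$, that is, if its energy-momentum tensor vanishes. We call a gravitino \emph{nontrivial} if $Q\chi$ is not of the form $Q(\na_{e_\al}\sigma\otimes e_\al)$ for a spinor $\sigma$. Thus a nontrivial gravitino has $Q\chi\ne0$, and it does not arise from zero by an infinitesimal supersymmetry.

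Earlier existence results concern the case $\chi=0$, mostly the Dirac-harmonic maps of \cite{CJLW}, where the curvature term is omitted as well. Ammann and Ginoux \cite{AG} used index theory to find spinors along harmonic maps. Ammann \cite{Am} observed that the spinor can act on the map only where the kernel of the Dirac operator jumps. Solutions on tori in which it does act were recently found by Jost and J.~Zhu \cite{JZ1,JZ2} and by B\'ek\'esi \cite{Be}.

An immersion $\phi$ is \emph{simple} if $\phi^{-1}(\phi(x))=\{x\}$ for some $x$. A property is \emph{generic} if it holds on a residual set of smooth metrics.

\begin{thm}\label{main}
\textnormal{\textbf{(Existence theorem.)}}
Let $N$ be a closed manifold of dimension $n=3$ or $n\ge5$. A generic metric $h$ on $N$ has the following property. Let $\phi_0\colon M\to(N,h)$ be any simple minimal immersion of a closed oriented surface of genus at least two, and fix any spin structure on $M$. Then there are immersions $\phi_m\to\phi_0$ in $C^2$, metrics $g_m\to\phi_0^*h$ in $C^\infty$, finite unbranched covers $\pi_m\colon M_m\to M$, and smooth fields $\psi_m,\chi_m$ on $M_m$ for the lifted spin structure, such that
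\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $(\phi_m\circ\pi_m,\psi_m;\pi_m^*g_m,\chi_m)$ is fully critical;
\item $\psi_m$ has no zeros and $\chi_m$ is nontrivial;
\item $\sup(|\psi_m|+|\chi_m|)\to0$.
\end{enumerate}
\end{thm}

Nothing is assumed about the curvature of $h$ or the Morse index of $\phi_0$. The existence theory of minimal surfaces therefore gives existence results for \eqref{action}. We state two of them.

\begin{cor}\label{three}
Let $N$ be a closed orientable three-manifold with a generic metric.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There are infinitely many fully critical points with nowhere vanishing spinor and nontrivial gravitino. Their maps can be taken to cover embedded surfaces of arbitrarily large genus.
\item Suppose $\pi_2(N)=0$. Let $f\colon M\to N$ be injective on $\pi_1$, where $M$ has genus at least two. Assume that $f$ is not homotopic to a map which factors through a nontrivial covering of closed surfaces. Then the composition of $f$ with some finite cover of $M$ is homotopic to the map of such a critical point.
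\end{enumerate}
\end{cor}

The difficulty in the proof comes from supersymmetry. The commuting model is not invariant under local supersymmetry \cite{JKTWZ2}, but its linearization at a minimal surface is. The linearized equations thus have an infinite-dimensional kernel. It consists of the vector spinors
\[
 \Psi=\nu+e_\al\cdot\sigma\otimes e_\al,\qquad\text{with gravitino }\ \tfrac12\D\Psi,
\]
where $\nu$ is a harmonic spinor with values in the normal bundle and $\sigma$ is an \emph{arbitrary} spinor. Vector spinors of this shape, with special $\sigma$, were used in \cite{CJLW,JMZ}. Here $\sigma$ is determined at the next order, by a quasilinear system with critical growth. It plays a role similar to that of the Goldstino of Volkov and Akulov \cite{VA}. We derive this system in Section 2.

In Section 3 we prove that its solution set is compact. Two features of \eqref{action} make this possible. The coefficient $\frac16$ of the curvature term is smaller than a threshold $\frac14$ given by the Bochner formula and the Gauss equation. Moreover, the terms quadratic in $\sigma$ do not couple to the unstable directions of the minimal surface.

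To obtain a bifurcation parameter we twist the spinors by flat $SU(2)$-bundles. In Section 4 a degree argument, based on a symmetry of order four of the limit problem, produces solutions for an open set of twists in a family where twists of finite order are dense. A twist of finite order disappears on a finite cover. This last step is related to the closing of a spinor phase along a multiply covered curve in \cite{JZ1}. In Section 5 we show that the hypotheses of the bifurcation theorem hold generically, using a result on theta divisors from the Appendix.

\begin{remark}
The proof needs both the finite covers and the generic metric. It does not apply to spheres and tori, or to $n=4$, where the normal holonomy can be abelian and Theorem \ref{theta} is not available. For $n\ge5$ the restriction to immersions costs nothing, since prime minimal surfaces generically have no branch points \cite{Mo}.
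\end{remark}

\section{Twisted spinors and the limit functional}

In this section we expand the action at a minimal immersion. From now on $M$ has genus $\gamma\ge2$, and $K$ is its canonical bundle.

\subsection{}
Give $S$ the complex structure $i=-e_1\cdot e_2$. Then $S=K^{1/2}\otimes\CC^2$. In the trivialization defined by a frame, $e_1$ acts as $j$ and $e_2$ as $-ij$, where $j(s_1,s_2)=(\bar s_2,-\bar s_1)$. Put $e_z=\frac12(e_1-ie_2)$ and $e_{\bar z}=\frac12(e_1+ie_2)$, and write $\na_z,\na_{\bar z}$ for the derivatives along them. For a Euclidean bundle $E$ with a metric connection we have, on $S\otimes_\R E=S\otimes_\CC E_\CC$,
\begin{equation}\label{complex}
 \D=2j\na_{\bar z},\qquad \langle s,jt\rangle=\Rea(s\wedge t),\qquad s\wedge t:=(s_1,t_2)-(s_2,t_1).
\end{equation}
Here $(\cdot,\cdot)$ is the complex bilinear extension of the metric of $E$.

The group $SU(2)$ commutes with $i$ and $j$. Hence we may replace $\CC^2$ by a flat $SU(2)$-bundle $V$, and \eqref{action} is defined for the twisted spinor bundle $K^{1/2}\otimes V$, which we again call $S$. Locally nothing changes. In particular, each term of \eqref{action} is invariant under rescaled conformal changes \cite[Lemma 1.1]{JWZ} and under isotopies of $M$. If $V$ has finite holonomy, a twisted fully critical point lifts to an ordinary one on the finite cover which trivializes $V$.

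We use the following family of twists. Let $\mathbf i,\mathbf j\in SU(2)$ be anticommuting elements with square $-1$. Fix a flat bundle $V_0$ whose holonomy group is the cyclic group of order four generated by $\mathbf j$. The line $\R\mathbf i$ defines a parallel real line subbundle $\Lambda\subset\mathfrak{su}(V_0)$. It is nontrivial, and becomes trivial on a connected double cover $\widetilde M$. Let $\cH$ be the space of harmonic $1$-forms with values in $\Lambda$. The map $\xi\mapsto\xi^{0,1}$ identifies $\cH$ with the Dolbeault group $H^1(\Lambda_\CC)\cong\CC^{\gamma-1}$.

Adding $\xi\in\cH$ to the connection gives a flat bundle $V_\xi$. Up to isomorphism it depends only on the class of $\xi$ in $H^1(M;\Lambda)$, modulo a lattice. If the periods of $\xi$ on $\widetilde M$ lie in $\pi\mathbb Q\,\mathbf i$, then $V_\xi$ has finite holonomy. Such $\xi$ are dense in $\cH$.

\subsection{}
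Let $\phi_0$ be a minimal immersion, $g_0=\phi_0^*h$, and let $\cN$ be the normal bundle, of rank $r=n-2$. We write $\II$ for the second fundamental form and $I$ for the second variation of area. We assume that $\phi_0$ is \emph{nondegenerate}, meaning that $I$ has no kernel. Fix a twist $V=V_{\xi_0}$. There is an orthogonal splitting
\[
 S\otimes\phi_0^*TN=\cP\oplus(S\otimes\cN)\oplus\cQ,
\]
where
\[
 \cP=\ker Q=S\otimes e_z\cong K^{-1/2}\otimes V,\qquad \cQ=\im Q=S\otimes e_{\bar z}\cong K^{3/2}\otimes V.
\]
Clifford multiplication by a vector interchanges $\cP$ and $\cQ$. Since the action depends only on $Q\chi$, we take all gravitinos in $\cQ$.

Every section of $\cP$ has the form $\ep=e_\al\cdot\sigma\otimes e_\al$, and $|\ep|^2=2|\sigma|^2$. Along any isometric immersion, with mean curvature vector $H=\II_{\al\al}$, we have
\begin{equation}\label{Dep}
 \D\ep=\cT\ep-\sigma\otimes H,\qquad \cT\ep:=-2Q(\na_{e_\al}\sigma\otimes e_\al)=-4\na_z\sigma\otimes e_{\bar z}.
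\end{equation}
The operator $\cT\colon\Gamma(\cP)\to\Gamma(\cQ)$ equals $2j\na_{\bar z}$ for the intrinsic connection on $\cP$, so it is elliptic. For $\nu\in\Gamma(S\otimes\cN)$,
\begin{equation}\label{Dnu}
 \D\nu=\D^\perp\nu+\cB\nu,\qquad \cB\nu:=-e_\al\cdot\langle\nu,\II_{\al\be}\rangle\otimes e_\be,
\end{equation}
where $\D^\perp$ is the Dirac operator of the normal connection. As $H=0$, we have $\cB\nu\in\Gamma(\cQ)$.

\begin{lemma}\label{bochner}
Every $\ep\in\Gamma(\cP)$ satisfies $\|\ep\|_{W^{1,2}}\le C\|\cT\ep\|_{L^2}$ and
\[
 \int_M|\ep|^4+|\ep|^2|\na\ep|^2\le C\int_M|\ep|^2|\cT\ep|^2,\qquad
 \int_M\Rm(\ep)\ge-\int_M|\ep|^2|\cT\ep|^2.
\]
\end{lemma}

\begin{proof}
The complex tensor square $\Phi=\ep\otimes\ep$ is a section of $K^{-1}\otimes V\otimes V$. It satisfies
\[
 |\na_{\bar z}\Phi|\le2|\ep||\na_{\bar z}\ep|=|\ep||\cT\ep|,\qquad |\na\Phi|^2\ge2|\ep|^2|\na\ep|^2.
\]
The product of a negative line bundle and a flat unitary bundle has no nonzero holomorphic section. The elliptic estimates for $\ep$ and $\Phi$ therefore give the first two inequalities.

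Let $K_M$ be the curvature of $g_0$ and $K_N$ the sectional curvature of $h$ on $TM$. The Bochner formula for vector fields gives
\[
 \int_M|\na_{\bar z}\Phi|^2=\int_M|\na_z\Phi|^2-\tfrac12K_M|\Phi|^2\ge-\tfrac12\int_MK_M|\ep|^4.
\]
The spinors $e_1\cdot\sigma$ and $e_2\cdot\sigma$ are orthogonal, so $\Rm(\ep)=2K_N|\sigma|^4=\frac12K_N|\ep|^4$. Finally, $K_N=K_M+\frac12|\II|^2\ge K_M$ by the Gauss equation.
\end{proof}

\subsection{}
Let $Y=(X,q)$, where $X\in\Gamma(\phi_0^*TN)$ and $q$ belongs to the finite-dimensional space of trace-free, divergence-free symmetric $2$-tensors. To a small $Y$ we associate the map $\exp_{\phi_0}X$ and the metric $g_0(e^q\cdot,\cdot)$. These metrics all have the same area form. We identify the pulled back tangent bundles by parallel transport, and the spinor bundles by means of the frames $e^{-q/2}e_\al$, as in \cite{BG}. Put
\[
 u=X^\perp,\qquad k=\text{the trace-free part of }\ L_{X^\top}g_0-2\langle\II,u\rangle-q.
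\]
The tensor $k$ measures the failure of conformality to first order. Since $M$ has no conformal vector fields, $Y\mapsto(u,k)$ is bijective, and $\|Y\|_{W^{1,2}}$ is equivalent to $\|u\|_{W^{1,2}}+\|k\|_{L^2}$.

If $\lambda_1,\lambda_2$ are the eigenvalues of $\phi^*h$ with respect to $g$, then $\int|\dd\phi|^2=2\operatorname{Area}(\phi)+\int(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2$. The Taylor series of the Dirichlet energy at $Y=0$ thus has no linear term, and its quadratic term is
\begin{equation}\label{E2}
 E_2(Y)=I(u,u)+\tfrac12\|k\|_{L^2}^2.
\end{equation}

Let $\A_2$ be the sum of the second and third terms of \eqref{action}. Under a change of metric in the direction $q$, the derivative of the Dirac operator is $-\frac12q_{\al\be}e_\al\cdot\na_{e_\be}$ plus Clifford multiplication by a vector field \cite{BG}. The latter is skew-symmetric and does not contribute to $\A_2$. Hence the derivative of $\A_2$ at $Y=0$ is
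\begin{equation}\label{C}
 \cC(Y;\Psi,\chi)=\int_M\langle\Psi,e_\al\cdot R^N(X,e_\al)\Psi\rangle-\tfrac12q_{\al\be}\langle\Psi,e_\al\cdot\widetilde\na_{e_\be}\Psi\rangle-4\langle\cK_Y\chi,\Psi\rangle,
\end{equation}
where $\widetilde\na$ is the connection on $S\otimes\phi_0^*TN$ and $\cK_Y\chi=\chi^\al\otimes(\na_{e_\al}X-\frac12q_{\al\be}e_\be)$.

\begin{lemma}\label{cancel}
Let $\Psi=\nu+\ep$ with $\D^\perp\nu=0$ and $\ep=e_\al\cdot\sigma\otimes e_\al$, and let $\chi=\frac12\D\Psi$. Then
\[
 \cC(Y;\Psi,\chi)=2I(u,\langle\nu,\sigma\rangle)+\ell_\nu(u)+\int_M\langle k,\Sigma\rangle.
\]
Here $\Sigma$ is the trace-free symmetric part of $\frac12\langle\Psi,e_\al\cdot\widetilde\na_{e_\be}\Psi\rangle-2\langle\chi^\al,e_\be\cdot\sigma\rangle$, and the linear form $\ell_\nu$ is quadratic in $\nu$ and independent of $\ep$. For $r=1$,
\[
 \ell_\nu(u)=\int_M\langle u,\II_{\al\be}\rangle\langle\nu,e_\al\cdot\na_{e_\be}\nu\rangle.
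\]
In particular, $\cC(Y;\ep,\frac12\cT\ep)=0$ whenever $k=0$.
\end{lemma}

\begin{proof}
We have $\D\Psi=2\chi$ and $\Psi\perp\cQ$, so $(\Psi,\chi)$ lies in the kernel of the quadratic form $\A_2$ at $(\phi_0,g_0)$. The derivative of $\A_2$ along any variation $(X,\dot g)$ is therefore independent of how $\Psi$ and $\chi$ are extended. By invariance it vanishes along $(X^\top,L_{X^\top}g_0)$ and along conformal changes. Modulo these,
\[
 (X,q)=(0,-k)+(u,-2\langle\II,u\rangle).
\]
The first variation contributes $\int\langle k,\Sigma\rangle$, by the computation which gave \eqref{C}.

The second variation is tangent to a family of isometric immersions $\phi_t$. Extend $\Psi$ as $\nu_t+e_\al\cdot\sigma_t\otimes(\phi_t)_*e_\al$, with $\nu_t$ normal to $\phi_t$ and $(e_\al)$ orthonormal for $\phi_t^*h$. The gravitino term then vanishes for every $t$, and \eqref{Dep} gives
\[
 \A_2=\int_M\langle\nu_t,\D^\perp\nu_t\rangle-2\langle\nu_t,\sigma_t\otimes H_t\rangle.
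\]
The derivative of the first term is $\ell_\nu(u)$. For $r=1$ it comes from the change of metric alone, which gives the stated formula. For the second term use $H_0=0$ and $\int\langle\dot H,u'\rangle=-I(u,u')$.
\end{proof}

Our first hypothesis on the twist is
\begin{itemize}
\item[(H1)] $\ker\D^\perp=\CC\nu_0$, and $\nu_0$ has no zeros.
\end{itemize}
Let $a\in\CC$ and $U=(Y,\ep,\eta,\chi)$, with $\ep\in\Gamma(\cP)$ and $\eta,\chi\in\Gamma(\cQ)$. We always write $\nu=a\nu_0$ and $\Psi=\nu+\ep$. Let $\nu'\in\Gamma(S\otimes\cN)$ be $L^2$-orthogonal to $\CC\nu_0$. For $\delta>0$ and $v\in\cH$, evaluate the action with the twist $\xi_0+\delta^2v$ at the map and metric given by $\delta^2Y$, the gravitino $\delta\chi$, and the vector spinor
\begin{equation}\label{ansatz}
 \psi=\delta\Psi+\delta^3(\eta+\nu').
\end{equation}
Subtract $2\operatorname{Area}(\phi_0)$, divide by $\delta^4$, and call the result $\A_{\delta,v}(a,U,\nu')$. Since $\D\Psi\in\Gamma(\cQ)$ and $\Psi\perp\cQ$, this expression extends smoothly to $\delta=0$, where
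\begin{equation}\label{A0}
 \A_{0,v}=\cL(a,U)+\Rea\big(\theta(v)a^2\big),\qquad \theta(v):=2\int_M\nu_0\wedge v(e_{\bar z})\nu_0 .
\end{equation}
The \emph{limit functional} in this formula is
\begin{equation}\label{L}
 \cL(a,U)=E_2(Y)+\cC(Y;\Psi,\chi)+\int_M2\langle\eta,\cT\ep+\cB\nu-2\chi\rangle-|\chi|^2|\Psi|^2-\tfrac16\Rm(\Psi).
\end{equation}
The twist does not couple to $\ep$ in \eqref{A0}, because Clifford multiplication maps $\cP$ to $\cQ$.

Clifford multiplication by vectors is antilinear, and $i$ is an isometry of $S$. Hence
\begin{equation}\label{symm}
\begin{split}
 \cL(ia,-Y,i\ep,-i\eta,-i\chi)&=\cL(a,Y,\ep,\eta,\chi),\\
 \cL(ta,t^2Y,t\ep,t^3\eta,t\chi)&=t^4\cL(a,Y,\ep,\eta,\chi)\qquad(t\in\R).
\end{split}
\end{equation}

\section{Compactness for the limit equations}

In this section we fix $|a|=1$ and study the equation $\p_U\cL=0$, where $\p_U$ is the $L^2$-gradient. We deform it to an equation with only one solution. For $s\in[0,1]$, let $\cL_s$ be obtained from \eqref{L} by multiplying $\cC$, $\cB$ and $\Rm$ by $s$. The equation $\p_U\cL_s=0$ consists of finitely many equations for $q$ and the system
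\begin{align}
 \cT\ep&=2\chi-s\cB\nu,\label{e1}\\
 |\Psi|^2\chi&=-2\eta-2s\cK_Y^*\Psi,\label{e2}\\
 \cT^*\eta&=|\chi|^2\ep+2s(\cK_Y\chi)^{\cP}+O(|\Psi|^3+|Y||\Psi|),\label{e3}\\
 \diverg\big(\na X-2s\langle\chi,\Psi\rangle\big)&=O(|Y|+|\Psi|^2).\label{e4}
\end{align}
Here $|Y|=|X|+\|q\|$. The $O$-terms are polynomials in $X,q,\Psi$ with smooth coefficients. They contain no derivatives of the unknowns, because $\na\ep$ drops out of the second term of \eqref{C}. By (H1), $|\Psi|\ge\min|\nu_0|>0$.

Substituting \eqref{e2} into \eqref{e4} gives a system in divergence form for $X$. Its principal quadratic form is
\begin{equation}\label{elliptic}
 |\na X|^2+4s^2|\Psi|^{-2}|\cK_{(X,0)}^*\Psi|^2,
\end{equation}
so it is strongly elliptic.

Let $\cX$ be the Banach space of those $U$ for which $X,\ep,\eta\in C^{2,1/2}$ and $\chi\in C^{1,1/2}$. Then $\p_U\cL_s$ is a smooth map from $\cX$ to the space $\cY$ in which the $X$-component is of class $C^{0,1/2}$ and the other components are of class $C^{1,1/2}$. Modulo compact operators its linearization is block triangular. The block of $(X,\chi)$ has index zero by \eqref{elliptic}, and the block of $(\ep,\eta)$ is $2\cT\oplus2\cT^*$. So $\p_U\cL_s$ is Fredholm of index zero.

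\begin{prop}\label{compact}
\textnormal{\textbf{(Compactness.)}}
Assume that $\phi_0$ is nondegenerate and that \textnormal{(H1)} holds. Then the solutions of $\p_U\cL_s=0$ with $|a|=1$ and $s\in[0,1]$ are bounded in every $C^l$ norm. The bounds are uniform along any sequence of data $(h,\phi_0,\xi_0,\nu_0)$ converging smoothly to data which satisfy these assumptions.
\end{prop}

All constants below have the uniformity just stated. We begin with an energy bound.

\begin{lemma}\label{energy}
These solutions satisfy $\|Y\|_{W^{1,2}}^2+\int_M|\Psi|^4+|\Psi|^2|\na\ep|^2\le C$.
\end{lemma}

\begin{proof}
By \eqref{e1}, $(\Psi,\chi)=(\ep,\frac12\cT\ep)+(\nu,\frac s2\cB\nu)$. Split the linear form $\cC=\cC(\,\cdot\,;\Psi,\chi)$ as $\cC_2+\cC_1+\cC_0$ according to the degree in $\ep$. For any $Y'=(X',q')$, with components $(u',k')$, we claim that
\begin{equation}\label{C01}
 |\cC_0(Y')|\le C\|Y'\|_{W^{1,2}},\qquad
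 |\cC_1(Y')|\le C\big(\|Y'\|_{W^{1,2}}+\|u'\|_{W^{2,2}}\big)\|\ep\|_{L^2}.
\end{equation}
Indeed, the only term of $\cC_1$ with a derivative of $\ep$ is $-2\int\langle(\cT\ep)^\al\otimes(\na_{e_\al}X')^\perp,\nu\rangle$. There we integrate by parts and use $(\na X')^\perp=\na^\perp u'+\II(\cdot,X'^\top)$. By Lemma \ref{cancel}, $\cC_2(Y')=0$ if $k'=0$.

Differentiate $\cL_s$ in the direction $\dot\ep=\ep$, $\dot\chi=\frac12\cT\ep$. This gives
\begin{equation}\label{G}
 s(2\cC_2+\cC_1)(Y)=G:=\int_M\langle\chi,\cT\ep\rangle|\Psi|^2+2|\chi|^2|\ep|^2+\tfrac{2s}3\langle SR(\Psi),\ep\rangle.
\end{equation}
Both $\langle\chi,\cT\ep\rangle$ and $2|\chi|^2$ are at least $\frac5{12}|\cT\ep|^2-C$. Also $\langle SR(\Psi),\ep\rangle\ge\Rm(\ep)-C(1+|\ep|^3)$. Since $\frac56-\frac23=\frac16$, Lemma \ref{bochner} yields
\begin{equation}\label{Glow}
 G\ge\tfrac16\int_M|\Psi|^2|\cT\ep|^2-C\big(1+\|\ep\|_{L^4}^3\big).
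\end{equation}

For an upper bound, write $Y=Y^u+Y^k$, where the summands correspond to $(u,0)$ and $(0,k)$. Differentiating $\cL_s$ in these two directions gives $s\cC(Y^u)=-2I(u,u)$ and $s\cC(Y^k)=-\|k\|^2_{L^2}$. As $\cC_2(Y^u)=0$, we obtain from \eqref{G} and \eqref{C01}
\begin{equation}\label{Gup}
\begin{split}
 G&=s(\cC-\cC_0)(Y^u)+s(2\cC-\cC_1-2\cC_0)(Y^k)\\
 &\le-2I(u,u)-2\|k\|_{L^2}^2+C\|Y\|_{W^{1,2}}\big(1+\|\ep\|_{L^2}\big).
\end{split}
\end{equation}

It remains to control the unstable directions. Let $u_1,\dots,u_J$ be the orthonormal eigensections of $I$ with eigenvalues $\mu_l<0$, and let $Y_l$ correspond to $(u_l,0)$. Then
\[
 2\mu_l\int_M\langle u,u_l\rangle=-s(\cC_1+\cC_0)(Y_l),
\]
so $|\int\langle u,u_l\rangle|\le C(1+\|\ep\|_{L^2})$. Since $I$ has no kernel, it follows that
\[
 I(u,u)\ge c\|u\|_{W^{1,2}}^2-C\big(1+\|\ep\|_{L^2}^2\big)
\]
for some $c>0$. Together with \eqref{Glow} and \eqref{Gup} this gives
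\[
 \|Y\|_{W^{1,2}}^2+\int_M|\Psi|^2|\cT\ep|^2\le C\big(1+\|\ep\|_{L^4}^3\big).
\]
By Lemma \ref{bochner} and (H1), the left side controls $\|\ep\|_{L^4}^4$ and $\int|\Psi|^2|\na\ep|^2$. The lemma follows.
\end{proof}

Next we show that the limit equations have no bubbles. On $\R^2$, viewed as a plane in $\R^n$, let $\nu$ be a constant normal vector spinor, possibly zero. Consider the Lagrangian
\begin{equation}\label{flat}
 |\na X|^2-4s\langle\chi^\al\otimes\p_\al X,\Psi\rangle-|\chi|^2|\Psi|^2,\qquad \Psi=\nu+\ep,\quad\chi=\tfrac12\cT\ep.
\end{equation}

\begin{lemma}\label{liouville}
Let $(X,\ep)$ be of class $C^1$ and critical for \eqref{flat} under compactly supported variations. If $\Psi$ has no zeros and $\int_{\R^2}|\na X|^2+|\Psi|^2|\na\ep|^2<\infty$, then $X$ and $\ep$ are constant.
\end{lemma}

\begin{proof}
The middle term of \eqref{flat} is invariant under $(\ep,X^\top,X^\perp)\mapsto(t\ep,t^{-2}X^\top,t^{-1}X^\perp)$. For a cutoff function $\zeta$, the variation $\dot\ep=\zeta\ep$, $\dot X=-\zeta(2X^\top+X^\perp)$ therefore gives
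\[
 \int\zeta\big(|\na X|^2+|\chi|^2|\Psi|^2\big)\le C\int|\na\zeta|\big(|X|+|\Psi|^2\big)\big(|\na X|+|\chi||\Psi|\big).
\]
Choose $\zeta=1$ on $B_R$ and $\zeta=0$ outside $B_{R^2}$, with $|\na\zeta|\le C/(|x|\log|x|)$. Both $X$ and $|\Psi|^2$ have finite Dirichlet integral. By the logarithmic Hardy inequality, $(|X|+|\Psi|^2)/(|x|\log|x|)$ is square integrable near infinity. So the right side tends to zero as $R\to\infty$.

Hence $X$ is constant and $\cT\ep=0$. Then $\ep\otimes\ep$ is an entire holomorphic function with finite Dirichlet integral, and so it is constant. Thus $\ep$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $\lambda$ be the maximum of $|\na\ep|/|\Psi|+|\na X|/|\Psi|^2$, attained at a point $x_0$. Suppose that $\lambda\to\infty$ along a sequence of solutions.

By Lemma \ref{energy}, $\Psi$ and $X$ are bounded in every $L^p$ with $p<\infty$. The function $\log|\Psi|$ is $C\lambda$-Lipschitz, so the $L^8$ bound gives $\sup|\Psi|^2\le C\lambda^{1/2}$. Then $|\na X|\le C\lambda^{3/2}$, and the $L^6$ bound gives $\sup|X|\le C\lambda^{1/2}$.

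Use normal coordinates at $x_0$ and orthonormal frames adapted to $TM\oplus\cN$. Put $b=|\Psi(x_0)|\ge\min|\nu_0|$, and consider the functions
\[
 \hat\Psi=\frac\Psi b,\qquad \hat X=\frac{X-X(x_0)}{b^2},\qquad \hat\chi=\frac\chi{b\lambda},\qquad \hat\eta=\frac\eta{b^3\lambda},
\]
evaluated at $x/\lambda$. On each compact set $\hat\Psi$ and $\hat X$ are bounded in the Lipschitz norm, and $|\hat\Psi|$ is bounded away from zero. By \eqref{e1} and \eqref{e2}, $\hat\chi$ and $\hat\eta$ are locally bounded.

The scaling preserves the flat versions of \eqref{e1}--\eqref{e4}. By the bounds above, the $O$-terms, the terms with $\cB$ or $q$, and the connection terms are all $O(\lambda^{-1/2})$ after rescaling. Those in \eqref{e1} and \eqref{e2} are also locally bounded in the Lipschitz norm.

Now the $L^p$ estimate for \eqref{e3} bounds $\hat\eta$ in $W^{1,4}_{loc}\subset C^{0,1/2}_{loc}$. The Schauder estimate for systems in divergence form, with \eqref{elliptic}, bounds $\hat X$ in $C^{1,1/2}_{loc}$. Then \eqref{e2} bounds $\hat\chi$ in $C^{0,1/2}_{loc}$, and \eqref{e1} bounds $\hat\ep$ in $C^{1,1/2}_{loc}$. So a subsequence of $(\hat X,\hat\ep)$ converges in $C^1_{loc}$ to a critical point of \eqref{flat}. The limit has finite energy by Lemma \ref{energy}, and $|\na\hat\ep|+|\na\hat X|=1$ at the origin. This contradicts Lemma \ref{liouville}.

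Hence $\lambda$ is bounded, and so $\Psi$ and $X$ are bounded in $C^1$. The same estimates, now without rescaling, bound $X,\ep$ in $C^{1,1/2}$ and $\chi,\eta$ in $C^{0,1/2}$. Each further pass through \eqref{e3}, \eqref{e4}, \eqref{e2} and \eqref{e1} gains one derivative.
\end{proof}

\section{Bifurcation from a minimal surface}

In this section we pass from the limit functional to the action. A critical point of $\cL$ in all the variables $(a,U)$, with $|a|=1$, is called a \emph{resonance}. By \eqref{symm}, $\cL$ vanishes at a resonance. Besides (H1) we assume:
\begin{itemize}
\item[(H2)] the complex linear form $\theta$ on $\cH$ is not zero;
\item[(H3)] $\cB\nu_0\notin\im\cT$;
\item[(H4)] there are no resonances.
\end{itemize}

\begin{thm}\label{bif}
\textnormal{\textbf{(Bifurcation theorem.)}}
Let $\phi_0$ be a nondegenerate minimal immersion of a closed spin surface of genus at least two. If \textnormal{(H1)--(H4)} hold for some $\xi_0\in\cH$, then the conclusion of Theorem \ref{main} holds for $\phi_0$.
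\end{thm}

We use the degree mod $2$ of \cite{Sm,ET}. It is defined for a smooth Fredholm map of index zero, on an open subset of a Banach space, whose zero set is compact. It counts the zeros if they are nondegenerate. It is invariant under Fredholm homotopies whose total zero set is compact. Fredholm maps are locally proper. So if a map of degree one belongs to a smooth family with finitely many parameters, then all nearby members have a zero in any prescribed neighborhood of its zero set.

\begin{lemma}\label{deg1}
For $|a|=1$, the map $\p_U\cL(a,\cdot)\colon\cX\to\cY$ has degree one.
\end{lemma}

\begin{proof}
By Proposition \ref{compact} we may replace $\cL$ by $\cL_0$. Then $Y=0$, since $E_2$ is nondegenerate. Identity \eqref{G} with $s=0$ gives $\cT\ep=0$, and so $\ep=\chi=\eta=0$. The linearized equations at this solution are
\[
 Y=0,\qquad 2\chi=\cT\ep,\qquad 2\eta=-|\nu|^2\chi,\qquad \cT^*\eta=0.
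\]
They imply $\int|\nu|^2|\chi|^2=-\int\langle\eta,\cT\ep\rangle=0$. So the only zero is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bif}]
\emph{Step 1. Removing a sign.}
The action is even in $(\psi,\chi)$, so solutions come in pairs, and we must count the pairs. For $a\ne0$ substitute
\[
 w=a^2,\quad Y=|a|^2\tilde Y,\quad \ep=a\tilde\ep,\quad \eta=|a|^2\bar a\tilde\eta,\quad \chi=\bar a\tilde\chi,\quad \nu'=\bar a\tilde\nu'.
\]
Then $\A_{\delta,v}$ is a smooth function of $w\in\CC\setminus\{0\}$, $\tilde U$ and $\tilde\nu'$. By \eqref{symm},
\[
 \cL=|w|^2P(w/|w|,\tilde U),
\]
where $P\colon S^1\times\cX\to\R$ is invariant under the free involution
\[
 \iota(\omega,\tilde Y,\tilde\ep,\tilde\eta,\tilde\chi)=(-\omega,-\tilde Y,\tilde\ep,\tilde\eta,\tilde\chi).
\]

Take $\tilde\nu'$ of class $C^{2,1/2}$, and consider
\[
 \mathcal F_{\delta,v}=\big(|w|^{-2}\p_{\tilde U}\A_{\delta,v},\ -2\p_w\A_{\delta,v},\ \delta^{-2}\p_{\tilde\nu'}\A_{\delta,v}\big),
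\]
with last component in $C^{1,1/2}$. The Euler--Lagrange operator of $\A$ is smooth between these H\"older spaces, $\A_{\delta,v}$ is even in $\delta$, and $\A_{0,v}$ does not depend on $\nu'$. By Taylor's formula $\mathcal F_{\delta,v}$ extends smoothly to $\delta=0$, and
\begin{equation}\label{F0}
 \mathcal F_{0,v}=\big(\p_{\tilde U}P,\ \Xi-\theta(v),\ 2w\D^\perp\tilde\nu'+\mathcal R(v,w,\tilde U)\big).
\end{equation}
Here $\Xi=-2\p_w\cL$ is positively homogeneous of degree one in $w$, and $\Xi\circ\iota=-\Xi$. The term $\mathcal R$ does not involve $\tilde\nu'$.

\emph{Step 2. The degree.}
Fix $v_0$ with $\theta(v_0)\ne0$. We claim that $\mathcal F_{0,v_0}$ has degree one. The operator $\D^\perp$ is invertible on the complement of its kernel. So the last component of \eqref{F0} determines $\tilde\nu'$ and can be disregarded.

The set $Z=\{\p_{\tilde U}P=0\}\subset S^1\times\cX$ is compact by Proposition \ref{compact}, and $\Xi\ne0$ on $Z$ by (H4). By homogeneity, the zeros of $\mathcal F_{0,v_0}$ correspond to the points of $Z$ at which $\Xi$ is a positive multiple of $\theta(v_0)$, through $|w|=|\theta(v_0)|/|\Xi|$. In particular they form a compact set.

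Add to $\p_{\tilde U}P$ a small term $f(\omega)\in\cY$ which is equivariant under $\iota$. Since $\iota$ acts freely on $S^1$, the value of such an $f$ at a given point is arbitrary. By Sard's theorem we can choose $f$, in a suitable finite-dimensional space, so that the perturbed map is transverse to zero near $Z$. Its zero set there is a closed $1$-manifold $Z'$ with a free involution, and $\Xi\ne0$ on $Z'$.

The two maps $\omega$ and $\Xi/|\Xi|$ from $Z'$ to $S^1$ are odd. On a component invariant under $\iota$, an odd map has odd degree. The other components come in pairs, on which the degrees agree mod $2$. Thus the two maps have the same degree mod $2$. That of $\omega$ is one by Lemma \ref{deg1}, and that of $\Xi/|\Xi|$ is the degree of $\mathcal F_{0,v_0}$. This proves the claim.

\emph{Step 3. The solutions.}
Choose positive $\delta_m\to0$ and $v_m\to v_0$ such that the twists $\xi_0+\delta_m^2v_m$ have finite holonomy. By Step 2, $\mathcal F_{\delta_m,v_m}$ has a zero for large $m$. After passing to a subsequence, these zeros converge to a zero of $\mathcal F_{0,v_0}$.

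For $\delta>0$, formula \eqref{ansatz} parametrizes all vector spinors. So we obtain twisted solutions $(\phi_m,\psi_m;g_m,\chi_m)$ of \eqref{EL} which are also critical with respect to $q$. Both $\psi_m$ and $\chi_m$ are $O(\delta_m)$. By (H1), $\psi_m$ has no zeros for large $m$.

These solutions are smooth. Indeed, the third equation of \eqref{EL} expresses $\chi_m$ through $\psi_m$ and $\dd\phi_m$. The first equation then becomes strongly elliptic, as in \eqref{elliptic}. If $\phi_m,\psi_m\in C^{l,1/2}$ with $l\ge2$, Schauder theory for the first and then the second equation gives $\phi_m,\psi_m\in C^{l+1,1/2}$.

They are fully critical. At a solution of \eqref{EL}, the derivative of $\A$ in the metric vanishes on multiples of $g_m$ and on Lie derivatives of $g_m$, by invariance. It also vanishes on the tangent space of the family $g_0(e^q\cdot,\cdot)$. These directions span all symmetric $2$-tensors at $g_0$, and hence at $g_m$ for large $m$.

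Finally, $2\chi_m/\delta_m$ converges to $\cT\ep+\bar a\cB\nu_0$ with $a\ne0$. By (H3) this limit is not in $\im\cT$. The operator $\cT$ is injective with closed range, and it depends continuously on the metric and the twist. So $\chi_m$ is nontrivial for large $m$. Now lift all fields to the Galois cover $M_m$ defined by the kernel of the holonomy. The lifted gravitino is still nontrivial, since a preimage under $\cT$ could be averaged over the deck group.
\end{proof}

\section{Generic target metrics}

In this section we show that (H1)--(H4) hold generically, and we prove the results stated in the Introduction. Call a pair $(h,\phi_0)$, with $\phi_0$ minimal and nondegenerate, \emph{good} if (H1)--(H4) hold for some twist.

\begin{lemma}\label{open}
The set of good pairs is open in the smooth topology.
\end{lemma}

\begin{proof}
Lyapunov--Schmidt reduction turns the condition $\ker\D^\perp\ne0$ into one complex equation for the class of $\xi$ in $H^1(M;\Lambda)$. Its differential at $\xi_0$ is a nonzero multiple of $\theta$, which is onto $\CC$ by (H2). So every nearby pair has a nearby twist with a one-dimensional kernel, spanned by a section close to $\nu_0$. Conditions (H1)--(H3) persist. So does (H4), because by Proposition \ref{compact} resonances of converging data subconverge to a resonance of the limit.
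\end{proof}

By unique continuation, a closed connected minimal immersion is a covering of a simple one, and a simple one is injective over an open dense set; see \cite{Wh}. We call the points $x$ with $\phi_0^{-1}(\phi_0(x))=\{x\}$ injective points.

Let $\Omega$ be a small disk whose closure consists of injective points. Use Fermi coordinates $(x,y)\in\Omega\times\R^r$ on a tube which meets no other part of the surface. We add to $h$ tensors of the following kinds, compactly supported in $x$ and cut off away from $y=0$.
\begin{enumerate}[label=(\alph*)]
\item $2y^b\,\mathsf A_{ab}\dd y^a$, where $\mathsf A$ is a skew-symmetric matrix of $1$-forms. This adds $\mathsf A$ to the normal connection and leaves $\II$ unchanged.
\item $-2\langle y,\mathsf b\rangle$, where $\mathsf b$ is a trace-free symmetric $2$-tensor with normal values. This adds $\mathsf b$ to $\II$ and leaves the normal connection unchanged.
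\item Tensors of size $O(|y|^2)$. Along the surface these change only the curvature of $h$.
\end{enumerate}
In each case the metric along the surface is unchanged, and $\phi_0$ stays minimal.

\begin{prop}\label{dense}
Let $n\ne4$, and let $\phi_0$ be a nondegenerate simple minimal immersion for $h$. Then there are metrics $h'$ arbitrarily close to $h$ for which $\phi_0$ is minimal and $(h',\phi_0)$ is good.
\end{prop}

\begin{proof}
We make finitely many perturbations. Each is taken so small that nondegeneracy and the open conditions already achieved are preserved.

\emph{Step 1. Conditions \textnormal{(H1)} and \textnormal{(H2)}.}
Suppose $r\ge3$. We first arrange that $\cN$ has no nonzero parallel section over $\Omega$. There is an $\mathsf A$ as in (a) for which the holonomies of $\na^\perp+\mathsf A$ around two loops in $\Omega$ have no common fixed vector. By analyticity the same holds for $\na^\perp+t\mathsf A$ with small $t\ne0$. Then Theorem \ref{theta} and a further perturbation of type (a) give (H1) and (H2).

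Suppose $r=1$. Then Theorem \ref{theta} gives (H1) and (H2) directly. The Wronskian
\[
 W=\nu_0\wedge\na_z\nu_0
\]
is a holomorphic quadratic differential. It depends only on the conformal structure and the flat bundles, and it has a zero $p$. We arrange that $p$ is an injective point.

If it is not, take a meromorphic vector field which is nonzero at $p$ and has its only pole in $\Omega$, and cut it off near the pole. Let $f_t$ be the time-one flow of its multiple by a small $t\in\CC$. Then $f_t$ is conformal outside a compact subset of $\Omega$. Let $g_t$ be the metric conformal to $f_t^*g_0$ with the area form of $g_0$. It differs from $g_0$ only within $\Omega$. Add $g_t-g_0$ to $h$, and multiply by a conformal factor $e^{y\kappa(x)}$ which restores minimality, again cutting off in $y$. Conditions (H1) and (H2) are preserved, and $W$ becomes $f_t^*W$. The points $f_t^{-1}(p)$ fill a neighborhood of $p$, so some of them, with $t$ arbitrarily small, are injective. From now on $\Omega$ is a disk around $p$ when $r=1$.

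\emph{Step 2. Condition \textnormal{(H3)}.}
Perturbations of type (b) do not affect $\nu_0$ or $\cT$, and $\cB$ is linear in $\II$. It suffices to find $\eta\in\ker\cT^*=H^0(K^{3/2}\otimes V)$ and $\mathsf b$ for which $\int\langle\eta,\cB\nu_0\rangle$ changes. By \eqref{complex} and \eqref{Dnu}, the change is a nonzero multiple of $\Rea\int\eta\wedge(\nu_0,\mathsf b(e_{\bar z},e_{\bar z}))$.

If this always vanished, all such $\eta$ would be pointwise proportional to a nonzero component of $\nu_0$ on an open set. They would then be sections of $K^{3/2}\otimes L$ for one holomorphic line subbundle $L\subset V$. As $V$ is flat and unitary, $\deg L\le0$, so $h^0(K^{3/2}\otimes L)\le2\gamma-2$. But $h^0(K^{3/2}\otimes V)=4\gamma-4$. So we can achieve (H3). For $r=1$ we also use (b) to achieve $\II(p)\ne0$.

\emph{Step 3. At each resonance, some variation of $h$ of types \textnormal{(b)} and \textnormal{(c)} has $\dot\cL\ne0$.}

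Let $r\ge3$. Use the variation $-\varrho(x)\big(|y|^2|\dd y|^2-\langle y,\dd y\rangle^2\big)$ with $\varrho\ge0$. It changes only those curvature components whose four indices are normal, so it affects neither $E_2$ nor $\cC$. Writing $\nu=s_A\otimes\nu_A$, we see that $\dot\cL$ is a nonzero multiple of
\[
 \int\varrho\sum_{A,B}\big(|\nu_A|^2|\nu_B|^2-\langle\nu_A,\nu_B\rangle^2\big).
\]
If this vanished for all $\varrho$, then $\nu=s\otimes\mathbf n$ on $\Omega$, with $s$ nowhere zero and $\mathbf n$ a unit normal field. The part of $\D^\perp\nu=0$ orthogonal to $\mathbf n$ reads $e_\al\cdot s\otimes\na^\perp_{e_\al}\mathbf n=0$. So $\mathbf n$ would be parallel, contrary to Step 1.

Let $r=1$. Choose a unit normal $\mathbf n$ on $\Omega$, and regard $\nu$ there as a spinor. At a resonance $\chi=\frac12\D\Psi$, and $k=-\Sigma$ by \eqref{E2} and Lemma \ref{cancel}. Since a resonance is a critical point, we may compute $\dot\cL$ after eliminating $\chi$, $\eta$ and $k$. That is, we differentiate
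\begin{equation}\label{red}
 I(u,u+2\langle\nu,\sigma\rangle)+\ell_\nu(u)-\int_M\tfrac12|\Sigma|^2+\tfrac14|\Psi|^2|\cT\ep+\cB\nu|^2+\tfrac16\Rm(\Psi)
\end{equation}
with $u$, $\sigma$ and $\nu$ fixed.

The variation $-y^2\mathsf k$, where $\mathsf k$ is a symmetric $2$-tensor on $\Omega$, adds $\mathsf k_{\al\be}$ to $\langle R^N(\mathbf n,e_\al)e_\be,\mathbf n\rangle$. If $\mathsf k$ is trace-free, only the last term of \eqref{red} changes, and
\[
 \dot\cL=\tfrac13\int\mathsf k_{\al\be}\langle\nu,e_\al\cdot\sigma\rangle\langle\nu,e_\be\cdot\sigma\rangle.
\]
So we are done unless $\langle\nu,e_\al\cdot\sigma\rangle=0$ on $\Omega$ for $\al=1,2$. In that case $\sigma=f\nu$ on $\Omega$, for a complex function $f$. The three spinors $e_1\cdot\sigma$, $e_2\cdot\sigma$, $\nu$ are then orthogonal, so for any curvature tensor
\begin{equation}\label{Rdiag}
 \Rm(\Psi)=2K_N|\sigma|^4+2\Ric(\mathbf n,\mathbf n)|\sigma|^2|\nu|^2.
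\end{equation}

Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_1$ is linear in $\II$ and $\Sigma_0$ is the trace-free symmetric part of
\[
 \tfrac12\langle\nu,e_\al\cdot\na_{e_\be}\nu\rangle-\langle(\cT\ep)^\al,e_\be\cdot\sigma\rangle.
\]
By \eqref{complex} and \eqref{Dep}, the two terms here and $\langle\cT\ep,\cB\nu\rangle$ are real parts of multiples of
\[
 \nu\wedge\na_z\nu=a^2W,\qquad \sigma\wedge\na_z\sigma=f^2a^2W,\qquad \nu\wedge\na_z\sigma=fa^2W,
\]
respectively. Hence they vanish at $p$, and so does the integrand of $\ell_\nu$.

Now use (b) with $\mathsf b=\varrho\,\II$, where $\varrho\ge0$. Combine it with (c) so that the derivative of $\Ric(\mathbf n,\mathbf n)$ is $-2\varrho|\II|^2$. Then $\dot I=0$, and $\dot K_N=\varrho|\II|^2$ by the Gauss equation. From \eqref{red} and \eqref{Rdiag} we get $\dot\cL=-\int\varrho\,\Upsilon$, with a continuous function $\Upsilon$ independent of $\varrho$. At $p$,
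\[
 \Upsilon=|\Sigma_1|^2+|\II|^2\Big(\tfrac12\big(|\nu|^2+2|\sigma|^2\big)|\nu|^2+\tfrac13|\sigma|^4-\tfrac23|\sigma|^2|\nu|^2\Big)\ge\tfrac12|\II|^2|\nu|^4>0.
\]
So $\dot\cL\ne0$ if $\varrho$ is supported close to $p$.

\emph{Step 4. Condition \textnormal{(H4)}.}
The resonances form a compact set. Hence finitely many of the variations of Step 3 suffice for all of them. Let $h_t$, with $t\in\R^d$ small, be the affine family which these variations span, and regard $\cL$ as a function of $(t,a,U)$. By Proposition \ref{compact}, the resonances for small $t$ are close to those for $t=0$.

Consider one resonance at $t=0$. By the Fredholm property, the nearby resonances lie in a finite-dimensional manifold $\mathcal Z$ of triples $(t,a,U)$ on which $t$ is a submersion. At each of them $\dd\cL=\p_t\cL\,\dd t\ne0$. So $\mathcal Z\cap\{\cL=0\}$ is locally a manifold. It contains these resonances, and each of them is a critical point of its projection to $\R^d$. By Sard's theorem, almost every small $t$ has no resonance.
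\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix the genus and the spin structure; there are countably many choices. Let $\mathcal M$ be the space of pairs $(h,\phi_0)$ with $\phi_0$ simple, minimal and nondegenerate, taken up to reparametrizations isotopic to the identity. It is second countable in the smooth topology. By the implicit function theorem, its projection to the space of metrics is a local homeomorphism.

By Lemma \ref{open} and Proposition \ref{dense}, the pairs which are not good form a closed nowhere dense subset of $\mathcal M$. Its projection is therefore meager. By White's theorem \cite{Wh}, for a generic smooth metric no closed immersed minimal submanifold has a nonzero Jacobi field. So for generic $h$ every $\phi_0$ as in the statement gives a good pair, and Theorem \ref{bif} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Chu and Stern \cite[Theorem 1.1 and Corollary 1.2]{CS} proved that a closed three-manifold with a generic metric contains embedded minimal surfaces of unbounded genus. These are doublings of a two-sided surface, and they are orientable when $N$ is. Theorem \ref{main} applies to each of them, and the maps $\phi_m$ are embeddings for large $m$. This proves (i).

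In (ii), $f$ is homotopic to a conformal map of least area \cite{SY,SU}. In dimension three such a map is an immersion \cite{Os,Gu}. By the hypothesis on $f$ it is simple, so Theorem \ref{main} applies again.
\end{proof}

\section{Appendix}

In this appendix we find a twist which satisfies (H1) and (H2). The statement concerns only a Riemann surface and a vector bundle on it.

\begin{thm}\label{theta}
Let $M$ be a closed spin Riemann surface of genus $\gamma\ge2$, and let $\Omega\subset M$ be a disk. Let $\cN$ be a Euclidean bundle of rank $r=1$ or $r\ge3$ with a metric connection. After an arbitrarily small smooth change of the connection, supported in $\Omega$, some $\xi_0\in\cH$ satisfies \textnormal{(H1)} and \textnormal{(H2)}. For $r=1$ no change is made.
\end{thm}

\begin{proof}
\emph{Step 1. The theta divisor.}
By Serre duality and the identity theorem, there are $\mathfrak{so}(\cN)$-valued $1$-forms $\mathsf A_1,\dots,\mathsf A_d$ supported in $\Omega$ whose $(0,1)$-parts span $H^1(\mathfrak{so}(\cN_\CC))$. For $r=1$ take $d=0$. For $t$ in a small ball $B\subset\CC^d$, add $\sum t_l\mathsf A_l^{0,1}$ to the $\bar\p$-operator of $\cN_\CC$. The spanning property persists on $B$, and real $t$ correspond to metric connections.

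Let $\mathcal V$ be the compact complex torus obtained from $\cH$ by dividing out the lattice of Section 2. For $(t,\xi)\in B\times\mathcal V$ put
\[
 F=K^{1/2}\otimes V_\xi\otimes\cN_\CC,\qquad \mathfrak g=\mathfrak{so}(\cN_\CC)\oplus\Lambda_\CC.
\]
The bundle $F$ has Euler characteristic zero. So the set $\Theta$ of parameters with $H^0(F)\ne0$ is locally the zero set of one holomorphic function.

The set $\Theta$ meets every fiber $\{t\}\times\mathcal V$. Indeed, $V_\xi$ is the direct image of a flat line bundle $L_\xi$ on $\widetilde M$, an eigenbundle of $\mathbf i$. The $L_\xi$ fill a translate of the Prym variety, which has dimension $\gamma-1\ge1$. For a bundle $E$ of Euler characteristic zero on $\widetilde M$, the set of $L\in\operatorname{Pic}^0(\widetilde M)$ with $H^0(E\otimes L)\ne0$ is either everything, or the support of a divisor algebraically equivalent to $\operatorname{rank}E$ times the theta divisor \cite{Ra}. Such a divisor is ample, so it meets every compact subvariety of positive dimension. Apply this to the pullback of $K^{1/2}\otimes\cN_\CC$.

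By the proper mapping theorem, some irreducible component $Z$ of $\Theta$ maps onto $B$. It has codimension at most one. The points of $Z$ where (H1) or (H2) fails form an analytic subset $Z'$. It suffices to show that $Z'\ne Z$. For then the fiber of $Z'$ has smaller dimension than that of $Z$ for all $t$ outside a proper analytic subset of $B$. Such a subset cannot contain all small real $t$.

We work at general points of $Z$. There $Z$ is smooth, $Z\to B$ is a submersion, and the spaces $H^0(F)$ form a holomorphic vector bundle over $Z$. For local sections $s,s'$ of $F$, define a section $\mu(s,s')$ of $K\otimes\mathfrak g^*$ by
\[
 \mu(s,s')(\mathsf x)=s\wedge\mathsf xs'.
\]
The tangent space of $B\times\mathcal V$ maps onto $H^1(\mathfrak g)$, so $H^0(K\otimes\mathfrak g^*)$ embeds in its cotangent space. A holomorphic section $s$ which varies along $Z$ satisfies
\begin{equation}\label{lin}
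 \bar\p\dot s+\dot{\mathsf A}s=0,
\end{equation}
where the $\mathfrak g$-valued $(0,1)$-form $\dot{\mathsf A}$ represents the tangent vector. Pairing this with $s$ shows that $\mu(s,s)$ is conormal to $Z$.

\emph{Step 2. At a general point, $\mu(s,s)\ne0$ for every nonzero $s\in H^0(F)$.}
Suppose $\mu(s,s)=0$ and $s\ne0$. Let $s_+,s_-$ be the components of $s$ in the eigenbundles of $\mathbf i$; locally they are sections of $\cN_\CC$. The deck transformation of $\widetilde M$ interchanges them, so neither vanishes identically. The equation $\mu(s,s)=0$ says that $s_+$ and $s_-$ are proportional and that $(s_+,s_-)=0$. For $r=1$ this is impossible. For $r\ge3$ it means that $s$ is a section of $K^{1/2}\otimes L_1\otimes L_2$, where $L_1\subset V_\xi$ is a line subbundle and $L_2\subset\cN_\CC$ is an isotropic line subbundle.

Assume that such an $s$ exists at every point of an open subset of $Z$. On a smaller open subset we can choose $s$, $L_1$ and $L_2$ to vary holomorphically. Every direction in $B$ lifts to $Z$. Since $L_2$ deforms in all these directions, the surjection
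\[
 H^1(\mathfrak{so}(\cN_\CC))\to H^1\big(\Hom(L_2,L_2^\perp/L_2)\big)
\]
is zero. The bundle $L_2^\perp/L_2$ has degree zero and rank $r-2>0$. So Riemann--Roch gives $\deg L_2\le1-\gamma\le-1$. Also $\deg L_1\le0$, because $V_\xi$ is flat and unitary.

In \eqref{lin}, $\dot s$ is a section of the subbundle
\[
 \mathcal E=K^{1/2}\otimes\big(V_\xi\otimes L_2+L_1\otimes L_2^\perp\big).
\]
The map $\mathfrak g\to\mathcal E$, $\mathsf x\mapsto\mathsf xs$, is onto wherever $s_+$ and $s_-$ are both nonzero. Hence $H^1(\mathfrak g)\to H^1(\mathcal E)$ is onto. By \eqref{lin} it annihilates the tangent space of $Z$, so $h^1(\mathcal E)\le1$. But Riemann--Roch gives
\[
 h^1(\mathcal E)\ge-2\deg L_2-(r-2)\deg L_1\ge2.
\]
This contradiction proves the assertion of Step 2.

It follows that $Z$ is a hypersurface. The quadratic form $s\mapsto\mu(s,s)$ takes values in the conormal line and has no nonzero null vector, so $H^0(F)=\CC\nu_0$. As $Z\to B$ is a submersion, the conormal vector $\mu(\nu_0,\nu_0)$ does not vanish on $\cH$. This is (H2).

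\emph{Step 3. At a general point, $\nu_0$ has no zeros.}
Let $r\ge3$, and suppose that $\nu_0$ has a zero $p$ at all points of an open subset of $Z$. After shrinking this subset, $p$ varies holomorphically, and so $\dot\nu_0(p)\in\CC\,\na_z\nu_0(p)$.

By Serre duality and $\nu_0(p)=0$, every $\rho\in F_p$ is the residue, in a local coordinate, of a meromorphic section $s_\rho$ with at most a simple pole at $p$ and no other pole. The section $\mu(s_\rho,\nu_0)$ is holomorphic. By \eqref{lin} and Stokes' theorem, its value on a tangent vector of $Z$ is a constant multiple of $\rho\wedge\dot\nu_0(p)$. So it is conormal to $Z$ for all $\rho$ in a subspace of dimension $2r-1$. For these $\rho$, we subtract a multiple of $\nu_0$ from $s_\rho$ to obtain $\mu(s_\rho,\nu_0)=0$.

At points near $p$, the space $\mathfrak g\nu_0$ is therefore orthogonal to $2r-1$ independent vectors with respect to the nondegenerate form $\wedge$. So it has dimension at most one. But its dimension is at least $r-1\ge2$ wherever $\nu_0\ne0$. This is a contradiction.

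Let $r=1$. Then $\mu(\nu_0,\nu_0)\in H^0(K\otimes\Lambda_\CC)$ is a constant multiple of the product of the two components of $\nu_0$. Its divisor determines the divisor of either component, and hence $\xi$, up to finitely many choices. Both $Z$ and the linear system $|K\otimes\Lambda_\CC|$ have dimension $\gamma-2$. So a general point of $Z$ gives a general member of this system. A zero of $\nu_0$ would be a multiple point of that member.

By Bertini's theorem, it remains to show that the base locus contains no divisor $2p$. If it did, Riemann--Roch would give $h^0(\Lambda_\CC(2p))=2$. Then $h^0(\Lambda_\CC(p))\ge1$, so $\Lambda_\CC=\mathcal O(p'-p)$ with $p'\ne p$ and $2p'\sim2p$. Both $|p+p'|$ and $|2p|$ would be pencils of degree two. A curve of genus at least two has at most one such pencil. So $p'\sim p$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} B. Ammann, \emph{Are all Dirac-harmonic maps uncoupled?}, arXiv:2209.03074.

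\bibitem{AG} B. Ammann and N. Ginoux, \emph{Dirac-harmonic maps from index theory}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 739--762.

\bibitem{Be} B. M. B\'ek\'esi, \emph{A note on coupled Dirac-harmonic maps}, arXiv:2610.10330.

\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem{BDH} L. Brink, P. Di Vecchia and P. Howe, \emph{A locally supersymmetric and reparametrization invariant action for the spinning string}, Phys. Lett. B \textbf{65} (1976), 471--474.

\bibitem{CJLW} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Dirac-harmonic maps}, Math. Z. \textbf{254} (2006), 409--432.

\bibitem{CS} A. C.-P. Chu and D. Stern, \emph{Minimal surface doublings and electrostatics for Schr\"odinger operators}, arXiv:2509.18630.

\bibitem{DZ} S. Deser and B. Zumino, \emph{A complete action for the spinning string}, Phys. Lett. B \textbf{65} (1976), 369--373.

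\bibitem{ET} K. D. Elworthy and A. J. Tromba, \emph{Degree theory on Banach manifolds}, Proc. Sympos. Pure Math. \textbf{18}, Part 1, Amer. Math. Soc., 1970, 86--94.

\bibitem{Gu} R. Gulliver, \emph{Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. \textbf{97} (1973), 275--305.

\bibitem{JKTWZ1} J. Jost, E. Ke{\ss}ler, J. Tolksdorf, R. Wu and M. Zhu, \emph{Regularity of solutions of the nonlinear sigma model with gravitino}, Comm. Math. Phys. \textbf{358} (2018), 171--197.

\bibitem{JKTWZ2} J. Jost, E. Ke{\ss}ler, J. Tolksdorf, R. Wu and M. Zhu, \emph{Symmetries and conservation laws of a nonlinear sigma model with gravitino}, J. Geom. Phys. \textbf{128} (2018), 185--198.

\bibitem{JMZ} J. Jost, X. Mo and M. Zhu, \emph{Some explicit constructions of Dirac-harmonic maps}, J. Geom. Phys. \textbf{59} (2009), 1512--1527.

\bibitem{JWZ} J. Jost, R. Wu and M. Zhu, \emph{Energy quantization for a nonlinear sigma model with critical gravitinos}, arXiv:1702.03526.

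\bibitem{JWZ2} J. Jost, R. Wu and M. Zhu, \emph{Partial regularity for a nonlinear sigma model with gravitino in higher dimensions}, arXiv:1709.04525.

\bibitem{JZ1} J. Jost and J. Zhu, \emph{Coupled Dirac-harmonic maps from closed spin tori}, arXiv:2610.09754.

\bibitem{JZ2} J. Jost and J. Zhu, \emph{A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces}, arXiv:2611.38279.

\bibitem{Mo} J. D. Moore, \emph{Bumpy metrics and closed parametrized minimal surfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5193--5256; erratum, \textbf{359} (2007), 5117--5123.

\bibitem{Os} R. Osserman, \emph{A proof of the regularity everywhere of the classical solution to Plateau's problem}, Ann. of Math. \textbf{91} (1970), 550--569.

\bibitem{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

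\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982), 639--652.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{VA} D. V. Volkov and V. P. Akulov, \emph{Is the neutrino a Goldstone particle?}, Phys. Lett. B \textbf{46} (1973), 109--110.

\bibitem{Wh} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. \textbf{139} (2017), 1149--1155.

\end{thebibliography}

\end{document}
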